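# Sharp bounds for the Walsh coefficients of smooth functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dick bounded the base-$b$ Walsh coefficients of a function whose $r$th derivative has bounded variation of fractional order $\lambda$. We determine the worst-case size of each individual coefficient up to absolute constants, uniformly in the base, the smoothness and the digits of the index. In base 2 we show that the asymptotically best constant in Dick's inequality is $2^{\lambda-1-r}$, and we find the exact constants for Hölder classes and for periodic Sobolev classes. For periodic functions our bounds improve those of Suzuki and Yoshiki by a factor exponential in the smoothness. We also weaken Dick's hypothesis to a condition which, for $\lambda<1$, is necessary and sufficient for a block form of his estimate.

## 1. Introduction

### Notation

Fix an integer $b\ge2$. Write $k\ge1$ as
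$$k=\kappa_1b^{a_1-1}+\dots+\kappa_vb^{a_v-1},\qquad 0<\kappa_j<b,\quad a_1>\dots>a_v\ge1 .$$
For $f:[0,1]\to\mathbb R$ put
$$\mathrm{wal}_k(x)=\exp\Big(\frac{2\pi i}b\sum_j\kappa_j\lfloor b^{a_j}x\rfloor\Big),\qquad \hat f(k)=\int_0^1f\,\overline{\mathrm{wal}_k},$$
with $\mathrm{wal}_0=1$. Let
$$\mu_r(k)=a_1+\dots+a_{\min(r,v)},\qquad \mu_r^{\rm per}(k)=\mu_r(k)+(r-v)_+a_v,$$
$$m_b=2\sin(\pi/b),\qquad M_b=\max_j|1-e^{2\pi ij/b}|\in[\sqrt3,2].$$
We call $f\in W^{n,1}[0,1]$ *periodic* if $f^{(j)}(0)=f^{(j)}(1)$ for $0\le j<n$.

Throughout, $0<\lambda\le1$. Let $\omega_p(g,t)=\sup_{0<s\le t}\|g(\cdot+s)-g\|_{L^p[0,1-s]}$, and let $[g]_\lambda$ be the Hölder seminorm. Put
$$V_\lambda(g)=\sup_{0=x_0<\dots<x_N=1}\sum_n(x_n-x_{n-1})^{1-\lambda}|g(x_n)-g(x_{n-1})|,\qquad \langle g\rangle_\lambda=\sup_{0<t<1}\frac{\omega_1(g,t)}{t^\lambda}.$$
Then
$$\langle g\rangle_\lambda\le V_\lambda(g)\le[g]_\lambda. \tag{1}$$
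For the first inequality, integrate $\sum_m|g(y+ms+s)-g(y+ms)|\le s^{\lambda-1}V_\lambda(g)$ over $0\le y<s$.

### Previous results

Dick's main theorem [D, Theorem 2] states that, for $f\in C^r[0,1]$ and $v>r\ge1$,
$$|\hat f(k)|\le C\,b^{-\mu_r(k)-\lambda a_{r+1}}\,V_\lambda(f^{(r)}), \tag{2}$$
with
$$C=(b-1)^{1+\lambda}(1+2b^{-\lambda})\,m_b^{-r}\rho_b^{\,r-1},\qquad \rho_b=1+\frac1b+\frac1{b(b+1)}.$$
He also gives bounds for $v\le r$, and the order $b^{-\mu_r^{\rm per}(k)}$ for periodic functions of integer smoothness $r$. His lower bound is qualitative and concerns integer orders of decay.

For integer smoothness, the best bounds I know are those of Yoshiki [Y] for $b=2$ and of Suzuki and Yoshiki [SY] for general $b$. For $1\le n\le v$ they prove
$$|\hat f(k)|\le C\,m_b^{-n}b^{-\mu_n(k)}\|f^{(n)}\|_1 . \tag{3}$$
Here $C=2$ for $b=2$, which is sharp, and $C=M_b+\frac{bm_b}{b-M_b}\big(1-(M_b/b)^n\big)$ for $b\ge3$. For $n>v$, their bounds for periodic functions and Bernoulli polynomials have size $m_b^{-n}b^{-\mu_n^{\rm per}(k)}$.

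Pan [P] and Goda, Liu and Tempone [GLT] use the kernels of [SY] to bound sums of squared coefficients under fractional Vitali variation conditions, in several variables. For $b=2$ and $r=0$, Efimov [E] obtained bounds on classes with a given modulus of continuity that are attained for particular indices.

### New results

For $j\le v$ let $h_j=b^{-a_j}$, and choose $\theta_j\in(-\pi,\pi]$ congruent to $2\pi\kappa_j/b$ modulo $2\pi$. Define
$$\delta_j=\frac{h_j}{2|\sin(\theta_j/2)|}\quad(j\le v),\qquad \delta_j=\frac{h_v}{|\theta_v|}\quad(j>v),\qquad D_n=\delta_1\cdots\delta_n ,$$
with $D_0=1$. Let $\beta_n(k)$ be the $k$th Walsh coefficient of $B_n/n!$, where $B_n$ is the Bernoulli polynomial, and put
$$R_r(f,k)=\hat f(k)-\sum_{n=v}^r\beta_n(k)\int_0^1f^{(n)} .$$
Thus $R_r(f,k)=\hat f(k)$ whenever $v>r$ or $f$ is periodic.

**Theorem 1 (every base and every index).** Let $b\ge2$, $k\ge1$ and $r\ge0$.

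(a) For every $f\in W^{r,1}$,
$$|R_r(f,k)|\le 8\,D_r\,\omega_1(f^{(r)},\delta_{r+1}).$$
If $v>r$, the constant $8$ can be replaced by $6$.

(b) For each of the three seminorms $|\cdot|_*$ in (1),
$$\tfrac1{26}\,D_r\delta_{r+1}^\lambda\le\sup\big\{|R_r(f,k)|: f\in C^r,\ |f^{(r)}|_*\le1\big\}\le 8\,D_r\delta_{r+1}^\lambda .$$
If $v\le r$, this remains true when $f$ is restricted to periodic functions.

(c) Let $n\ge1$ and $f\in W^{n,1}$, with $f$ periodic if $n>v$. Then
$$|\hat f(k)|\le\tfrac73D_n\|f^{(n)}\|_1 .$$
For each $k$, the best constant in place of $\frac73$ is at least $\sqrt3$ if $n\le v$, and at least $\frac1{2\pi}$ if $n>v$. Moreover $|\beta_n(k)|\le\frac{2\pi}3D_n$, and the best constant in (3) lies in $[M_b,\ M_b+\frac25m_b]$.

This compares with the earlier bounds as follows.

- The best constant in (2) lies between $\frac1{26}m_b^{-r-\lambda}$ and $6m_b^{-r-\lambda}$. Dick's constant is at least $(b-1)\rho_b^{\,r-1}m_b^{-r-\lambda}$.
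- For $n>v$ we have $D_n\le\big(\frac{\sin(\pi/b)}{\pi/b}\big)^{n-v}m_b^{-n}b^{-\mu_n^{\rm per}(k)}$. The periodic bounds of [SY] therefore improve exponentially in $n-v$. In base 2 the gain is $(2/\pi)^{n-v}$.
- For periodic functions of fractional smoothness and $v\le r$, the order of decay in [D] improves to $b^{-\mu_r^{\rm per}(k)-\lambda a_v}$.
- As $b\to\infty$ the best constant in (3) tends to $2$, while that of [SY] tends to $2+2\pi$.

In base 2 we obtain sharp constants.

**Theorem 2 (the best constant in Dick's inequality).** Let $b=2$, $r\ge0$ and $a\ge1$. Consider (2) for all $f\in C^r$ and all $k$ with $v>r$ and $a_{r+1}=a$.

(a) The best constant $C(a)$ satisfies
$$2^{\lambda-1}\le 2^rC(a)\le\min\big\{1,\ 2^{\lambda-1}+2(1-\lambda)2^{-(1-\lambda)a}\big\}.$$
In particular, $\lim_{a\to\infty}C(a)=2^{\lambda-1-r}$.

(b) If $V_\lambda$ is replaced by $[\,\cdot\,]_\lambda$, then for every $a$ the best constant is exactly
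$$2^{\lambda-1-r}\int_{[0,1]^{r+1}}\Big(\frac{x_1}2+\dots+\frac{x_r}{2^r}+\frac{x_0}{2^r}\Big)^\lambda dx_0\cdots dx_r .$$

Dick's constant in base 2 is $(1+2^{1-\lambda})(5/3)^{r-1}2^{-r}$. The bound $C(a)\le2^{-r}$ follows quickly from the positivity of Yoshiki's kernel. The sharp factor $2^{\lambda-1}$ needs an additional combinatorial inequality, Lemma 5 below.

For $b=2$ and $j\ge0$ define
$$A_j(k)=\frac8{\pi^2}\sum_{m\ge0}\frac{(-1)^{mj}\,\Pi_{2m+1}}{(2m+1)^{j+2}},\qquad \Pi_n=\prod_{l=1}^{v-1}\frac{\tan(n\pi2^{a_v-a_l-1})}{n\pi2^{a_v-a_l-1}} .$$

**Theorem 3 (indices with few digits).** Let $b=2$, $v\le r$ and $h=2^{-a_v}$, so that $D_r=2^{-\mu_r^{\rm per}(k)-v}\pi^{-(r-v)}$. For periodic $f$,
$$|\hat f(k)|\le A_{r-v}(k)\,D_r\|f^{(r)}\|_1,\qquad |\hat f(k)|\le\tfrac2\pi A_{r-v+1}(k)\,D_r\|f^{(r)}\|_\infty ,$$
and both constants are best possible for every $k$. Moreover,
$$\sup_{f\in C^r,\ V_\lambda(f^{(r)})\le1}|R_r(f,k)|=\tfrac1\pi A_{r-v+1}(k)\,D_rh^\lambda(1+\eta),\qquad 0\le\eta\le(2h)^{1-\lambda}.$$

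The last theorem holds in every base. For an index $\ell$ whose lowest nonzero digit has position $a$, put
$$P_\ell f=\sum_{0\le m<b^{a-1}}\hat f(\ell+m)\,\mathrm{wal}_m .$$
Every coefficient in this block is bounded in modulus by $\|P_\ell f\|_1$.

**Theorem 4 (block form and converse).** Let $r\ge0$ and $1\le p\le\infty$. Let $\ell$ range over the indices with exactly $r+1$ nonzero digits, with $a_j,\delta_j,D_r$ referring to $\ell$.

(a) For $f\in W^{r,p}$ we have $\|P_\ell f\|_p\le6D_r\,\omega_p(f^{(r)},\delta_{r+1})$.

(b) Let $\lambda\ne1/p$ and $f\in W^{r,1}$. If $\lambda>1/p$, assume also $f\in C^r$. Then
$$\|P_\ell f\|_p=O\big(b^{-\mu_r(\ell)-\lambda a_{r+1}}\big)\iff f^{(r)}\in L^p\ \text{ and }\ \omega_p(f^{(r)},t)=O(t^\lambda).$$

We do not determine the exact constants for $b\ge3$, nor $C(a)$ for fixed $a$ when $\lambda<1$.

## 2. The kernels

Put $\zeta_j=e^{-i\theta_j}$ and $w_j(x)=\zeta_j^{\lfloor x/h_j\rfloor}$, so that $\overline{\mathrm{wal}_k}=w_1\cdots w_v$. Note that $h_{j+1}$ is a multiple of $bh_j$, and that
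$$\delta_j=\frac{h_j}{|1-\zeta_j|},\qquad 1\le\frac{\delta_j|\theta_j|}{h_j}\le\frac\pi2\qquad(j\le v). \tag{4}$$
Since $\sin(\pi/b)\ge2/b$, all $\delta_j$ are at most $1/4$.

The following construction and the identities (6) and (7) are due to Suzuki and Yoshiki [SY]. We include their short derivation. For $1\le n\le v$ and $x\in\mathbb R$ define
$$U_0=1,\qquad U_n(x)=\frac{1-\zeta_n}{h_n}\int_0^xw_nU_{n-1},$$
and put $E_n=1-U_n$ for $0\le n\le v$.

If $U_{n-1}$ has period $h_n$ and mean $1$, then $U_n(x+h_n)=1-\zeta_n+\zeta_nU_n(x)$. Equivalently,
$$E_n(x+h_n)=\zeta_nE_n(x). \tag{5}$$
Hence $U_n$ has period $bh_n$ and mean $1$, and by induction these statements hold for all $n$. Also $U_n(mh_n)=1-\zeta_n^m$ for integers $m$.

For $0\le n\le v$ set
$$I_n=\prod_{j\le n}\frac{h_j}{1-\zeta_j},\qquad W_n=I_nU_n\,w_{n+1}\cdots w_v ,$$
so that $|I_n|=D_n$. For $n\ge1$ the function $U_n$ vanishes on $bh_n\mathbb Z$, which contains all jumps of $w_{n+1}\cdots w_v$. So $W_n$ is Lipschitz, vanishes on $bh_n\mathbb Z$, and satisfies $W_n'=W_{n-1}$. Integration by parts gives
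$$\hat f(k)=(-1)^n\int_0^1f^{(n)}W_n\qquad(n\le v). \tag{6}$$

Let $K_0=W_0$, and let $K_n$ be the 1-periodic primitive of $K_{n-1}$ with mean zero. Then $K_n=W_n$ for $n<v$, and $K_v=-I_vE_v$. Integration by parts gives
$$\hat f(k)=\sum_{n=1}^r(-1)^{n-1}K_n(0)\int_0^1f^{(n)}+(-1)^r\int_0^1f^{(r)}K_r .$$
Taking $f=B_r/r!$ shows that $\beta_r(k)=(-1)^{r-1}K_r(0)$ for $r\ge1$. This vanishes when $r<v$. Therefore
$$R_r(f,k)=(-1)^r\int_0^1f^{(r)}K_r . \tag{7}$$

**Lemma 1.** For $1\le n\le v$ we have $\|E_n\|_\infty\le\frac43$ and $\|U_n\|_\infty\le M_b+\frac25|1-\zeta_n|$. If $b=2$, then $0\le U_n\le2$.

*Proof.* Write $\zeta=\zeta_n$, $s=|\sin(\theta_n/2)|$ and $c=\cos(\theta_n/2)$. Let $S$ be the piecewise linear function with $S(m)=\zeta^m$ at the integers, and put
$$\phi_n(u)=\frac1{h_n}\int_0^{h_nu}E_{n-1}.$$
This function has period $1$ and vanishes at the integers. The definition of $U_n$ on $[0,h_n]$, together with (5), gives
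$$E_n(h_nu)=S(u)+(1-\zeta)\zeta^{\lfloor u\rfloor}\phi_n(u). \tag{8}$$

If $b=2$ and $|E_{n-1}|\le1$, then $|E_n(h_nu)|\le|1-2u|+2\min(u,1-u)=1$ on $[0,1]$. Since $E_n$ is real, induction and (5) settle this case.

For $b\ge3$ we prove by induction that
$$|\phi_n(u)|\le\min\big\{\tfrac25,\ \tfrac43u,\ \tfrac43(1-u)\big\}\qquad(0\le u\le1). \tag{9}$$
This holds for $\phi_1=0$. Assume it for $n$.

*Step 1: the bounds on $E_n$ and $U_n$.* On $[0,1]$ we have $|S(u)|^2=1-4s^2u(1-u)$. By (8), $|E_n(h_nu)|$ is at most $|S(u)|$ plus $2s$ times the right side of (9). This majorant is convex on each of $[0,0.3]$, $[0.3,0.7]$ and $[0.7,1]$. It equals $1$ at $0$ and $1$. At $0.3$ and $0.7$ it equals
$$\sqrt{1-0.84s^2}+0.8s\le\sqrt{1+0.64/0.84}<\tfrac43,$$
by Cauchy–Schwarz. So $\|E_n\|_\infty\le\frac43$. The bound on $U_n$ follows from (8), (9) and $|1-S|\le M_b$.

*Step 2: the primitive of $S$.* The function $Q(u)=\int_0^uS-\frac{1+\zeta}{2(1-\zeta)}$ satisfies $Q(u+1)=\zeta Q(u)$. On $[0,1]$ it equals $-(S^2+\zeta)/(2(1-\zeta))$. There $S=e^{-i\theta_n/2}(c+i\tau)$ with $\tau$ real and $|\tau|\le s$, so
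$$|S^2+\zeta|^2=(1+c^2)^2-\tau^2(2s^2-\tau^2)\le(1+c^2)^2 .$$
Hence, for all $u$,
$$\Big|\int_0^uS\Big|\le\frac{1+c^2}{4s}+\frac c{2s}=\frac{(1+c)^2}{4s}\le\Gamma_b:=\frac{(1+\cos(\pi/b))^2}{4\sin(\pi/b)} .$$

*Step 3: the induction step, for $n<v$.* Let $u=m+t$ with $m\ge0$ an integer and $0\le t\le1$. As in [SY], write the integral over $[0,u]$ of the second term of (8) as
$$(1-\zeta^{m+1})\int_0^t\phi_n+(1-\zeta^m)\int_t^1\phi_n .$$
By (9), its modulus is at most $0.28M_b$. Since $h_n/h_{n+1}\le1/b$, we get $\|\phi_{n+1}\|_\infty\le(\Gamma_b+0.28M_b)/b$.

For $b=3,4,5,6$, the number $\Gamma_b+0.28M_b$ is less than $1.14,\ 1.591,\ 1.96,\ 2.31$ respectively. For $b\ge7$ we have $\Gamma_b\le\frac12\cot\frac\pi{2b}\le b/\pi<0.32b$ and $0.28M_b\le0.08b$. So in every case $\|\phi_{n+1}\|_\infty\le\frac25$.

Finally, $|\phi_{n+1}'|\le\frac43$ by Step 1, and $\phi_{n+1}(0)=\phi_{n+1}(1)=0$. This proves (9) for $n+1$. ∎

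**Lemma 2.** We have $\|W_n\|_\infty\le\frac73D_n$ for $0\le n\le v$, and $\|K_n\|_\infty\le\frac{2\pi}3D_n$ for $n\ge v$.

*Proof.* Lemma 1 covers $n\le v$. For $n>v$ we use a spectral gap, as in the Bohr–Favard inequality. By (5),
$$E_v(x)=\sum_{m\in\mathbb Z}c_me^{i\xi_mx},\qquad \xi_m=\frac{2\pi m-\theta_v}{h_v}.$$
Here $|\xi_m|\ge1/\delta_{v+1}$, and $\sum_m\xi_m^{-2}=h_v^2/(4\sin^2(\theta_v/2))=\delta_v^2$. By Cauchy–Schwarz, Parseval and (4),
$$\|K_n\|_\infty\le D_v\sum_m\frac{|c_m|}{|\xi_m|^{n-v}}\le D_v\,\delta_{v+1}^{\,n-v-1}\delta_v\|E_v\|_2\le\frac\pi2\cdot\frac43D_n .\qquad∎$$

**Lemma 3.** The entire function $F_k(z)=\int_0^1e^{zx}\overline{\mathrm{wal}_k(x)}\,dx$ satisfies
$$F_k(z)=\frac{e^z-1}z\prod_{j=1}^v\frac{e^{zh_j}-1}{\zeta_je^{zh_j}-1}. \tag{10}$$
For $\xi=\theta_v/h_v\in2\pi\mathbb Z$ we have $|F_k(i\xi)|\ge\frac1\pi|\xi|^{v-1}D_{v-1}$.

*Proof.* The digits of a uniform point of $[0,1)$ are independent, so $F_k$ is a product over digit positions $a$. The factor at $a$ is
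$$\frac{e^{zb^{1-a}}-1}{b(\zeta e^{zb^{-a}}-1)},$$
where $\zeta=\zeta_j$ if $a=a_j$, and $\zeta=1$ otherwise. Dividing by the same product for $F_0(z)=(e^z-1)/z$ gives (10) for real $z\ne0$. Analytic continuation gives it in general.

Put $\varepsilon_j=\xi h_j$, so that $|\varepsilon_j|\le\pi b^{j-v}$. Letting $z\to i\xi$ in (10) gives
$$|F_k(i\xi)|=\frac{\sin(\theta_v/2)}{\theta_v/2}\prod_{j<v}\frac{|\xi|\delta_j}{t_j},\qquad t_j=\frac{|\varepsilon_j|}2\Big|\cot\frac{\varepsilon_j}2-\cot\frac{\theta_j}2\Big|\le1+\frac{|\varepsilon_j|}2\cot\frac\pi b .$$
The first factor is at least $2/\pi$. If $b=2$, then $t_j\le1$. If $b\ge3$, then $\cot(\pi/b)\le b/\pi$ gives
$$\prod_{j<v}t_j\le\prod_{d\ge0}\big(1+\tfrac12b^{-d}\big)\le\tfrac32e^{1/4}<2.\qquad∎$$

## 3. Proofs of Theorems 1 and 4

We use the standard smoothing by Steklov means.

**Lemma 4.** For $g\in L^p[0,1]$ and $0<t\le\frac14$ there is an absolutely continuous $G$ with
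$$\|g-G\|_p\le\tfrac32\,\omega_p(g,t),\qquad \|G'\|_p\le\omega_p(g,t)/t .$$

*Proof.* Let $J_x\subset[0,1]$ be the interval of length $t$ whose midpoint is nearest to $x$, and let $G(x)$ be the mean of $g$ on $J_x$. Then $G'(x)=(g(x+t/2)-g(x-t/2))/t$ on $[t/2,1-t/2]$, and $G'=0$ elsewhere. This gives the second bound.

If $|x-y|>t/2$, at most one of the relations $y\in J_x$ and $x\in J_y$ holds. So for $p<\infty$, Jensen's inequality gives
$$\|g-G\|_p^p\le\frac1t\Big(2\int_0^{t/2}+\int_{t/2}^t\Big)\|g(\cdot+s)-g\|^p_{L^p[0,1-s]}\,ds\le\tfrac32\,\omega_p(g,t)^p .$$
The case $p=\infty$ is immediate. ∎

In the next two proofs, $g=f^{(r)}$, $t=\delta_{r+1}$, and $G$ is given by Lemma 4. Let $\mathrm{Av}_a$ denote averaging over the $b$-adic intervals of length $b^{-a}$. It is the projection onto the span of $\mathrm{wal}_m$, $0\le m<b^a$, and it is a contraction on $L^p$.

**Proof of Theorem 4(a).** Write $\mathrm{Av}=\mathrm{Av}_{a_{r+1}-1}$. Then $P_\ell f=\mathrm{Av}(f\,\overline{\mathrm{wal}_\ell})$. The kernels $W_1,\dots,W_{r+1}$ of $\ell$ vanish at the endpoints of the averaging intervals. Integration by parts on each interval gives
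$$(-1)^rP_\ell f=\mathrm{Av}(gW_r)=\mathrm{Av}\big((g-G)W_r-G'W_{r+1}\big).$$
By Lemmas 2 and 4,
$$\|P_\ell f\|_p\le\tfrac73\big(\tfrac32+1\big)D_r\,\omega_p(g,t)\le6D_r\,\omega_p(g,t).\qquad∎$$

**Proof of Theorem 1(a).** If $v>r$, apply Theorem 4(a) with $p=1$ to the index $\ell$ formed by the highest $r+1$ nonzero digits of $k$.

If $v\le r$, then (7) gives
$$(-1)^rR_r(f,k)=\int_0^1(g-G)K_r-\int_0^1G'\,\big(K_{r+1}-K_{r+1}(0)\big).$$
By Lemmas 2 and 4, the modulus is at most $\frac{2\pi}3(\frac32+2)D_r\,\omega_1(g,t)\le8D_r\,\omega_1(g,t)$. ∎

**Proof of Theorem 1(b).** By (1) and part (a), only the lower bound for the Hölder seminorm remains.

*The case $v>r$.* Let $\ell$ be as above, let $\xi=\theta_{r+1}/h_{r+1}$, and put
$$g(x)=\mathrm{wal}_{k-\ell}(x)\,(e^{i\xi x}-1).$$
The second factor vanishes at all jumps of the first. So $g$ is Lipschitz with constant $|\xi|$, and $|g|\le2$. By (4),
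$$[g]_\lambda\le4^{1-\lambda}|\xi|^\lambda\le4\delta_{r+1}^{-\lambda}.$$
The product $\mathrm{wal}_{k-\ell}K_r$ is the $r$th kernel of the index $\ell$, which has mean zero. Hence (6) and Lemma 3, applied to $\ell$, give
$$\Big|\int_0^1gK_r\Big|=|\xi|^{-r}|F_\ell(i\xi)|\ge D_r/\pi .$$
Take $f^{(r)}$ to be the real or the imaginary part of $\frac14\delta_{r+1}^\lambda g$. For one of these choices, $|\hat f(k)|\ge D_r\delta_{r+1}^\lambda/(8\pi)$, and $8\pi<26$.

*The case $v\le r$.* Let $\xi=\theta_v/h_v$, so that $|\xi|=1/\delta_{r+1}$. Lemma 3 and (4) give $|\xi|^{-r}|F_k(i\xi)|\ge2D_r/\pi^2$. Hence one of the periodic functions $f=|\xi|^{-r}\cos\xi x$ and $f=|\xi|^{-r}\sin\xi x$ satisfies
$$|\hat f(k)|\ge D_r/\pi^2,\qquad [f^{(r)}]_\lambda\le2\delta_{r+1}^{-\lambda},\qquad\|f^{(r)}\|_1=2/\pi . \tag{11}$$
Since $2\pi^2<26$, this completes the proof. ∎

**Proof of Theorem 1(c).** The bounds $\frac73D_n$ and $\frac{2\pi}3D_n$ follow from (6), (7), Lemma 2 and $|\beta_n(k)|=|K_n(0)|$. For $n>v$, the lower bound follows from (11).

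For $n\le v$, (6) and the continuity of $W_n$ show that
$$\sup_f\frac{|\hat f(k)|}{\|f^{(n)}\|_1}=D_n\|U_n\|_\infty .$$
Here $\|U_n\|_\infty\ge\max_m|1-\zeta_n^m|\ge\sqrt3$. If all $\kappa_j=1$, this maximum equals $M_b$ and $D_n=m_b^{-n}b^{-\mu_n(k)}$. So the constant in (3) is at least $M_b$. In the other direction, Lemma 1 gives
$$D_n\|U_n\|_\infty\le D_{n-1}h_n\Big(\frac{M_b}{|1-\zeta_n|}+\frac25\Big)\le\Big(M_b+\frac25m_b\Big)m_b^{-n}b^{-\mu_n(k)} .\qquad∎$$

**Proof of Theorem 4(b).** The implication from right to left is part (a). For the converse, assume the block bound and put $g=f^{(r)}$.

We first reduce to $r=0$. Fix $m$, put $\ell_A=b^A+\dots+b^{A+r-1}$, and let $A\to\infty$. The functions $U_r$ belonging to $\ell_A$ are bounded by $\frac73$ and have mean $1$ on every $b$-adic interval of length $b^{-A}$. They therefore tend to $1$ weak\* in $L^\infty$. By (6),
$$(-1)^r\hat f(\ell_A+m)/I_r=\int_0^1g\,\overline{\mathrm{wal}_m}\,U_r\longrightarrow\hat g(m).$$
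Apply the block bound to $\ell=\ell_A+\kappa b^{a-1}$, divide by $|I_r|=m_b^{-r}b^{-\mu_r(\ell)}$, and pass to the limit in the finite sum. This gives $\|P_{\kappa b^{a-1}}g\|_p=O(b^{-\lambda a})$. Hence the step functions
$$d_a=\mathrm{Av}_ag-\mathrm{Av}_{a-1}g=\sum_{\kappa=1}^{b-1}\mathrm{wal}_{\kappa b^{a-1}}\,P_{\kappa b^{a-1}}g$$
satisfy $\|d_a\|_p=O(b^{-\lambda a})$. In particular $g=\hat g(0)+\sum_ad_a\in L^p$. The rest is the classical inverse argument for Haar series.

Suppose $\lambda<1/p$. Since $d_a$ is constant on the $b$-adic intervals of length $b^{-a}$,
$$\omega_p(d_a,t)\le2\min(1,tb^a)^{1/p}\|d_a\|_p .$$
Summing over $a$ gives $\omega_p(g,t)=O(t^\lambda)$.

Suppose $\lambda>1/p$, so that $g$ is continuous. For a $b$-adic interval $J$ of length $b^{-n}$, let $o_J$ be the oscillation of $g$ on the closure of $J$. Then
$$o_J\le2\sum_{a>n}\|d_a\|_{L^\infty(J)}\le2\sum_{a>n}b^{a/p}\|d_a\|_{L^p(J)} .$$
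By Minkowski's inequality, $\|(o_J)_J\|_{\ell^p}=O(b^{n/p-\lambda n})$. Two points at distance at most $b^{-n}$ lie in equal or adjacent intervals. Hence
$$\omega_p(g,b^{-n})\le2b^{-n/p}\|(o_J)_J\|_{\ell^p}=O(b^{-\lambda n}),$$
and monotonicity in $t$ finishes the proof. ∎

## 4. Sharp constants in base 2

From now on $b=2$. Then $I_n=D_n=2^{-\mu_n(k)-n}$ for $n\le v$. Each $U_n$ is nonnegative by Lemma 1. It is also even, by induction, because $w_n$ is odd almost everywhere.

For $0\le n<v$, let $T_n$ be a random variable on $[0,1]$ with density $u\mapsto U_n(h_{n+1}u)$. Apply (6) and (10) to the index formed by the highest $n$ nonzero digits of $k$. This gives
$$\int_0^1e^{zx}U_n(x)\,dx=\frac{e^z-1}z\prod_{j\le n}\frac{\tanh(zh_j/2)}{zh_j/2}.$$
By periodicity, the left side equals $\frac{e^z-1}{e^{zh}-1}\,h\,\mathbb Ee^{zhT_n}$ with $h=h_{n+1}$. Therefore
$$\mathbb Ee^{zT_n}=\frac{e^z-1}z\prod_{j\le n}\frac{\tanh(z2^{a_{n+1}-a_j-1})}{z2^{a_{n+1}-a_j-1}} . \tag{12}$$

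We also use the following consequence of Hölder's inequality. If $|g|\le1$ and $g$ has total variation at most $2N$, then
$$V_\lambda(g)\le\sup\Big(\sum_n|g(x_n)-g(x_{n-1})|^{1/\lambda}\Big)^\lambda\le2N^\lambda . \tag{13}$$

### A combinatorial inequality

**Lemma 5.** Let $0\le\gamma\le1$, and let $p_0,z_0,p_1,z_1,\dots,z_{N-2},p_{N-1}$ be real numbers. Suppose that every partition of this list into groups $J$ of consecutive terms satisfies
$$\sum_J(\#J)^\gamma\,\big|\text{sum of the terms of }J\big|\le M .$$
Then, for all signs $\epsilon_i=\pm1$,
$$2^\gamma\Big|\sum_{i=0}^{N-1}\epsilon_ip_i\Big|\le M+\frac{2^\gamma-1}2\big(|p_0|+|p_{N-1}|\big).$$

*Proof.* The case $N=1$ is immediate, so let $N\ge2$. We build one partition for each $\sigma=\pm1$. Join $p_i$ to its right neighbour if $\sigma(-1)^i\epsilon_i=1$, and to its left neighbour otherwise. If that neighbour does not exist, leave $p_i$ alone.

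Each of the singletons $\{p_0\}$ and $\{p_{N-1}\}$ occurs in exactly one of the two partitions. Every other group contains exactly one $z_i$. We claim that, after splitting some groups, the terms in the two groups containing $z_i$ contribute at least $2^\gamma|\epsilon_ip_i+\epsilon_{i+1}p_{i+1}|$ in total.

If $\epsilon_{i+1}=-\epsilon_i$, the two groups are $\{p_i,z_i\}$ and $\{z_i,p_{i+1}\}$. They contribute
$$2^\gamma\big(|p_i+z_i|+|z_i+p_{i+1}|\big)\ge2^\gamma|p_i-p_{i+1}| .$$

If $\epsilon_{i+1}=\epsilon_i$, the two groups are $\{z_i\}$ and $\{p_i,z_i,p_{i+1}\}$. Put $P=|p_i+p_{i+1}|$. When $2|z_i|\ge(2^\gamma-1)P$, split the triple into singletons. The contribution is then at least $P+2|z_i|\ge2^\gamma P$. Otherwise keep the triple. The contribution is then at least
$$|z_i|+3^\gamma(P-|z_i|)\ge\Big(3^\gamma-\frac{(3^\gamma-1)(2^\gamma-1)}2\Big)P\ge2^\gamma P .$$
The last step follows from $2^\gamma+(2/3)^\gamma+(1/3)^\gamma\le3$. This holds because the left side is convex in $\gamma$ and equals $3$ at $\gamma=0$ and $\gamma=1$. The claim is proved.

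Adding the inequalities for the two partitions gives
$$2^\gamma\sum_{i=0}^{N-2}|\epsilon_ip_i+\epsilon_{i+1}p_{i+1}|+|p_0|+|p_{N-1}|\le2M .$$
The lemma now follows from the identity
$$2\sum_i\epsilon_ip_i=\sum_{i\le N-2}(\epsilon_ip_i+\epsilon_{i+1}p_{i+1})+\epsilon_0p_0+\epsilon_{N-1}p_{N-1}.\qquad∎$$

### Proof of Theorem 2

Put $g=f^{(r)}$, $h=2^{-a}$, $N=1/(2h)$ and $c_i=(2i+1)h$ for $0\le i<N$. The product $w_{r+2}\cdots w_v$ takes a constant value $\epsilon_i=\pm1$ on $[c_i-h,c_i+h)$. Thus $W_r=\epsilon_iD_rU_r$ on the left half of this interval and $W_r=-\epsilon_iD_rU_r$ on the right half. Recall that $U_r$ has period $h$.

Call $k$ *alternating* if $\epsilon_i=(-1)^i$ for all $i$. Any choice of the highest $r+1$ digits extends to an alternating index: take $v=r+2$ and $a_{r+2}=a-1$ if $a\ge2$, and $v=r+1$ if $a=1$.

Define $\tau(x)=(-1)^i(c_i-x)$ for $|x-c_i|\le h$. This function is 1-Lipschitz on $[0,1]$. For alternating $k$ we have $W_r=D_rU_r\operatorname{sgn}\tau$ almost everywhere.

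**(a), upper bound.** Write $V=V_\lambda(g)$ and $\gamma=1-\lambda$. For $0\le t<h$, let $p_0,z_0,\dots,p_{N-1}$ be the successive increments of $g$ along the points $t,\ t+h,\dots,\ t+(2N-1)h$. By (6),
$$|\hat f(k)|\le D_r\int_0^hU_r(t)\Big|\sum_i\epsilon_ip_i\Big|\,dt,\qquad\int_0^hU_r=h .$$
The hypothesis of Lemma 5 holds with $M=h^{-\gamma}V$. The trivial bound $\sum|p_i|\le M$ gives $2^rC(a)\le1$.

Next, $|p_0|$ and $|p_{N-1}|$ are at most $2^{1+\gamma}V$. If $a=1$, this follows from $|p_0|\le M$. If $a\ge2$, use $|g(x)-g(1)|\le2^\gamma V$ for $x\le\frac12$ and $|g(x)-g(0)|\le2^\gamma V$ for $x\ge\frac12$.

Lemma 5 and the inequality $2^\gamma-1\le\gamma$ now give
$$\Big|\sum_i\epsilon_ip_i\Big|\le\big((2h)^{-\gamma}+2\gamma\big)V .$$
Hence $|\hat f(k)|\le D_rh^\lambda\big(2^{\lambda-1}+2\gamma h^\gamma\big)V$, which is the stated bound.

**(a), lower bound.** Take $k$ alternating and $g=\max(-1,\min(1,\tau/\eta))$ with $0<\eta\le h$. By (13), $V_\lambda(g)\le2(2h)^{-\lambda}$. As $\eta\to0$,
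$$|\hat f(k)|\to D_r\int_0^1U_r=D_r .$$
So $2^rC(a)\ge2^{\lambda-1}$.

**(b).** We pair points symmetrically, as in the Korneichuk–Stechkin lemma [K]. Since $U_r$ is even and has period $h$,
$$|\hat f(k)|=D_r\Big|\sum_i\epsilon_i\int_0^hU_r(s)\big(g(c_i-s)-g(c_i+s)\big)\,ds\Big|\le2^{\lambda-1}D_rh^\lambda\,\mathbb E(T_r^\lambda)\,[g]_\lambda .$$
The function $g=2^{\lambda-1}|\tau|^\lambda\operatorname{sgn}\tau$ satisfies $[g]_\lambda\le1$, because $|x^\lambda-y^\lambda|\le|x-y|^\lambda$ and $x^\lambda+y^\lambda\le2^{1-\lambda}(x+y)^\lambda$ for $x,y\ge0$. For alternating $k$ it gives equality.

It remains to maximize $\mathbb E(T_r^\lambda)$ over $a_1>\dots>a_r>a$. The function $\tanh(z/2)/(z/2)$ is the quotient of $(e^z-1)/z$ by $(1+e^z)/2$. These are the moment generating functions of a uniform variable on $[0,1]$ and of a fair bit. So (12) shows that $T_r$ has the law of
$$\sum_{d\ge1}2^{-d}Y_d ,$$
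where the $Y_d$ are independent, uniform on $[0,1]$ for $d\in\{a_1-a,\dots,a_r-a\}$, and fair bits otherwise.

Suppose $Y_d$ is a bit $B$ and $Y_{d+1}$ is a uniform variable $X$. Exchanging them replaces $2B+X$ by $2X+B$. The latter has the law of $B+B'+X$, with $B'$ a further independent bit. For concave $\varphi$,
$$\mathbb E\varphi(B+B')=\tfrac14\varphi(0)+\tfrac12\varphi(1)+\tfrac14\varphi(2)\ge\mathbb E\varphi(2B).$$
Conditioning on the other variables shows that the exchange does not decrease $\mathbb E(T_r^\lambda)$.

The maximum is therefore attained when $Y_1,\dots,Y_r$ are the uniform variables. The remaining bits then sum to $2^{-r}$ times a uniform variable. This gives the stated integral. ∎

### Proof of Theorem 3

Put $\Psi_0(u)=E_v(hu)$. This function is even and Lipschitz, and $\Psi_0(u+1)=-\Psi_0(u)$. On $[0,1]$ its derivative is $-2$ times the density of $T_{v-1}$. For odd $n$, integration by parts and (12) give
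$$2\int_0^1\Psi_0(u)\cos(n\pi u)\,du=\frac4{n\pi}\,\mathbb E\sin(n\pi T_{v-1})=\frac{8\,\Pi_n}{\pi^2n^2}.$$
The numbers $\Pi_n$, $n$ odd, are bounded, since the tangents in their definition take only finitely many values. So $\Psi_0$ is the case $j=0$ of the absolutely convergent series
$$\Psi_j(u)=\frac8{\pi^2}\sum_{m\ge0}\frac{(-1)^{mj}\,\Pi_{2m+1}}{(2m+1)^{j+2}}\cos\big((2m+1)\pi u\big).$$
These functions have mean zero over a period and satisfy $\Psi_{j+1}'(u)=\pi\Psi_j(u+\frac12)$. Since $\delta_{v+1}=h/\pi$, induction gives
$$K_{v+j}(hu)=-D_{v+j}\,\Psi_j(u-j/2).$$

Each $\Psi_j$ is even, changes sign under $u\mapsto u+1$, and vanishes at $\frac12$. If $\Psi_j$ is nonincreasing on $[0,1]$, then $\Psi_j\le0$ on $[\frac12,\frac32]$, and so $\Psi_{j+1}$ is nonincreasing on $[0,1]$. Since $\Psi_0$ is nonincreasing there, so are all $\Psi_j$. It follows that
$$\|\Psi_j\|_\infty=\Psi_j(0)=A_j(k),\qquad\int_{1/2}^{3/2}|\Psi_j|=\frac{\Psi_{j+1}(0)-\Psi_{j+1}(1)}\pi=\frac2\pi A_{j+1}(k).$$
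Therefore
$$\|K_r\|_\infty=A_{r-v}(k)D_r,\qquad\|K_r\|_1=\tfrac2\pi A_{r-v+1}(k)D_r . \tag{14}$$

The two Sobolev inequalities follow from (7) and (14). For sharpness, note that every integrable $g$ with mean zero is the $r$th derivative of a periodic function, and that $K_r(x+h)=-K_r(x)$. For the $L^\infty$ bound take $g=\operatorname{sgn}K_r$. For the $L^1$ bound take equal and opposite masses concentrating at a maximum and a minimum of $K_r$.

For the last assertion, let $V_\lambda(g)\le1$, let $L=1/h$, and write $g_m=g(t+mh)$. Then
$$\int_0^1gK_r=\int_0^hK_r(t)\sum_{m=0}^{L-1}(-1)^mg_m\,dt .$$
Since $L$ is even,
$$2\Big|\sum_{m=0}^{L-1}(-1)^mg_m\Big|=\Big|\sum_{m=0}^{L-2}(-1)^m(g_m-g_{m+1})+g_0-g_{L-1}\Big|\le h^{\lambda-1}+(1-h)^{\lambda-1}.$$
Using $\int_0^h|K_r|=h\|K_r\|_1$ and $h\le\frac12$, we obtain
$$\Big|\int_0^1gK_r\Big|\le\tfrac12\|K_r\|_1\,h^\lambda\big(1+(2h)^{1-\lambda}\big).$$

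Conversely, the sign pattern of $\Psi_{r-v}$ gives a $\pm1$-valued step function $\chi$, with at most $L$ jumps, such that $\chi K_r=|K_r|$. Approximate $\chi$ in $L^1$ by continuous functions bounded by $1$ and of total variation at most $2L$. By (13), the supremum is at least $\frac12\|K_r\|_1h^\lambda$. Together with (7) and (14), this proves the theorem. ∎

## References

[D] J. Dick, *The decay of the Walsh coefficients of smooth functions*, Bull. Aust. Math. Soc. 80 (2009), 430–453; arXiv:1304.1052. Theorem numbers refer to the arXiv version.

[E] A. V. Efimov, *On upper bounds of Fourier–Walsh coefficients*, Math. Notes 6 (1969), 900–907.

[GLT] T. Goda, Y. Liu and R. Tempone, *Quasi-Monte Carlo with a Hankel random digital net*, arXiv:2604.24105.

[K] N. P. Korneichuk, *Exact Constants in Approximation Theory*, Cambridge University Press, 1991.

[P] Z. Pan, *Automatic optimal-rate convergence of randomized nets using median-of-means*, arXiv:2411.01397.

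[SY] K. Suzuki and T. Yoshiki, *Formulas for the Walsh coefficients of smooth functions and their application to bounds on the Walsh coefficients*, J. Approx. Theory 205 (2016), 1–24; arXiv:1504.04131.

[Y] T. Yoshiki, *Bounds on Walsh coefficients by dyadic difference and a new Koksma–Hlawka type inequality for Quasi-Monte Carlo integration*, Hiroshima Math. J. 47 (2017), 155–179; arXiv:1504.03175.
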